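# Local modules in the Auslander–Reiten quiver: Boldt's conjecture and a finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the local modules over an arbitrary artin algebra whose radical inclusion is irreducible. This classifies the irreducible maps between uniserial modules and, for triangular algebras, proves a conjecture of Boldt. We give sharp bounds, individual and cumulative, for the number of middle terms of almost split sequences ending in local modules. We also prove that, over every artin algebra, the middle term is indecomposable for all but finitely many local modules.

## 1. Introduction

Let $\Lambda$ be an artin algebra with radical $J$ and standard duality $D$. Modules are finitely generated, and are left modules unless stated otherwise. We write $\ell(X)$ for the length of $X$, and $|X|$ for its number of indecomposable summands, counted with multiplicity. A module is *local* if $\operatorname{top}X=X/JX$ is simple. For $U$ indecomposable and nonprojective, put $\alpha(U)=|E|$, where $0\to\tau U\to E\to U\to0$ is almost split.

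Let $U$ be local of Loewy length $n$, with projective cover $\Lambda e$. A *mast* of $U$ is an element $p\in fJ^{n-1}e$, with $f$ a primitive idempotent, such that $pU\neq0$. This extends the terminology of [HZ].

### Previous results

Boldt and Mojiri [BM, Proposition 3.1] observed that an irreducible map between uniserial modules is, up to isomorphism, a radical inclusion $JU\to U$ or the dual of one. Boldt's conjecture [BM, Conjecture 3.2], recalled in Section 5, predicts when $JU\to U$ is irreducible over a triangular bound quiver algebra. They proved the following.

- The conjectured conditions (a) and (b) are sufficient, and (a) is necessary.
- Condition (b) is necessary for triangular monomial algebras, and under a hypothesis covering triangular left multiserial algebras [BM, Theorems 5.1 and 4.3].
- If $JU\to U$ is irreducible and the mast $p$ does not start with an oriented cycle, then $U\cong\Lambda e/Jp$ [BM, Theorem 3.5].
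- If $\Lambda$ is left $m$-multiserial with $m\ge2$, meaning that each $Je$ is a sum of $m$ uniserial modules, then $\alpha(U)\le m$ for nonprojective uniserial $U$ [BM, Theorem 6.5].

To my knowledge, the general conjecture has remained open. Yin and Liu [YL] recently computed almost split sequences for certain uniserial modules over artin algebras. The dual of their Theorem 2.2.1 gives the sufficiency in Theorem A below when $\Lambda e/J^{n+1}e$ is uniserial.

Indecomposable middle terms are known for special classes of modules. For example, $\alpha(\Lambda e/\Lambda a)=1$ for $a\in fJe\setminus J^2$; see [BR] and [ARS, V.6]. Krause [K], following Brenner, studied the corresponding question for kernels of irreducible maps.

### New results

The following theorems hold for every artin algebra.

**Theorem A.** *Let $U$ be uniserial of length $n\ge2$, with mast $p\in fJ^{n-1}e$. The inclusion $JU\to U$ is irreducible if and only if both of the following hold.*

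(i) *$U\cong\Lambda e/Jp$.*

(ii) *Either $Jp=0$, or there is $r=(r_1,\dots,r_m)\in(Jf)^m$ such that $Jp=\sum_j\Lambda r_jp$ and the right module $r\Lambda/rpJ$ is uniserial.*

Here $r\Lambda$ is a submodule of the right module $\Lambda^m$. Theorem 4.1 gives a criterion for all local modules. In Section 5 we deduce Boldt's conjecture, and a combinatorial criterion for monomial algebras with oriented cycles allowed.

**Theorem B.**

(1) *Every nonprojective local module $U$ with mast $p$ satisfies*
$$\alpha(U)\le |JU|+\ell(Jp/J^2p).$$

(2) *Fix $e$ and $n$. Summing over the isomorphism classes of nonprojective local modules with projective cover $\Lambda e$ and Loewy length $n$, we have*
$$\sum_U\max\{0,\ \alpha(U)-|JU|\}\le\ell(J^ne/J^{n+1}e).$$

**Corollary B′.** *Over a left multiserial algebra, every nonsimple nonprojective uniserial module satisfies $\alpha(U)\le2$. Over any artin algebra,*
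$$\sum_U(\alpha(U)-1)\le\ell(J^2),$$
*where $U$ runs over the isomorphism classes of nonsimple nonprojective uniserial modules.*

Thus, for nonsimple modules, the bound $m$ of [BM] can be replaced by $2$. All these bounds are attained.

**Theorem C.** *Up to isomorphism, only finitely many nonprojective local modules satisfy $\alpha(U)\ge2$. At most $\lambda^44^\lambda$ of them have projective cover $\Lambda e$, where $\lambda=\ell(\Lambda e)$.*

I have not tried to optimize the numerical bound in Theorem C. Finiteness fails for modules with top of length two: consider the regular Kronecker modules of dimension vector $(2,2)$ and quasi-length two, over an infinite field.

All three theorems come from Proposition 3.1, which turns a decomposition of the middle term into a decomposition of the relations of $U$.

## 2. Witnesses

Fix a primitive idempotent $e$, and put $P=\Lambda e$ and $S=P/Je$. A *unit* means a unit of the local ring $e\Lambda e$.

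For a submodule $L\subseteq Je$, we write $\pi:P/L\to S$ for the canonical projection. It identifies $DS$ with the simple socle of $D(P/L)$. If $0\ne s\in(DS)e$, then $s\Lambda=DS$ and $sJ=0$, and every nonzero element of $(DS)e$ has the form $su$ with $u$ a unit.

For every module $X$ and submodule $L\subseteq P$,
$$(DX)L=\{\phi\in(DX)e:\ \phi(z)=0\text{ for all }z\in eX\text{ with }Lz=0\}.\tag{2.1}$$
Indeed, under the perfect pairing between $(DX)e$ and $eX$, the annihilator of $(DX)L$ is $\{z\in eX:Lz=0\}$. Taking annihilators again gives (2.1).

For a projective right module $F$, put $F^*=\operatorname{Hom}_\Lambda(F,\Lambda)$. The *content* of $y\in F$ is the left ideal
$$c(y)=\{\theta(y):\theta\in F^*\}.$$
If $F=\bigoplus f_j\Lambda$, it is generated by the coordinates of $y$. We have $c(ya)=c(y)a$, and $y\in FJL$ implies $c(y)\subseteq JL$.

**Definition.** Let $V=P/L$ be local. A *witness* for $V$ consists of a projective right module $F$, a submodule $M\subseteq F$, an element $0\neq y\in Me$, and an isomorphism $M/yJ\cong DV$. We denote it by $(y,M,F)$.

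By Nakayama's lemma, $y\notin yJ$. The class of $y$ is killed by $J$, so it corresponds to a nonzero element $s\in(DS)e$.

**Lemma 2.1.** *Let $(y,M,F)$ be a witness for $V$, and let $n$ be the Loewy length of $V$.*

(1) *$MJ^{n-1}=y\Lambda$, and $M$ is indecomposable.*

(2) *For every mast $p\in fJ^{n-1}e$ of $V$, there are $r\in Mf$ and a unit $u$ with $rp=yu$. If $V$ is uniserial, then $M=r\Lambda$.*

(3) *If $M\subseteq FJ$, then $c(y)u\subseteq Jp$ for this unit $u$. In particular, $c(y)\subseteq J^ne$.*

*Proof.* The module $(DV)J^{n-1}$ is nonzero and semisimple, so it equals $DS$. Thus $MJ^{n-1}+yJ=y\Lambda$, and Nakayama's lemma gives $MJ^{n-1}=y\Lambda$. Consequently $M/MJ^n\cong DV$. This module is indecomposable, hence so is $M$.

Since $(DV)p\neq0$, there is $r\in Mf$ with $rp\notin yJ$. By (1), $rp=yu$ with $u\in e\Lambda e$, and $u$ must be a unit. Also $r\notin MJ$, since $MJp\subseteq MJ^n=yJ$. If $V$ is uniserial, then $M$ has simple top, so $M=r\Lambda$.

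Finally, $r\in FJ$ gives $c(y)u=c(r)p\subseteq Jp$. ∎

For local modules $W=P/L$ and $V=P/L'$, define
$$H(W,V)=\{\pi h(e+L):h\in\operatorname{Hom}_\Lambda(W,V)\}\subseteq eS.$$
This is a submodule over the commutative ground ring. It is nonzero exactly when there is an epimorphism $W\to V$.

**Lemma 2.2.** *Let $(y,M,F)$ be a witness for $V$ with $M\subseteq FJ$, and let $W=P/L$ be local.*

(1) *If $H(W,V)=0$, then $c(y)(e+a)\subseteq JL$ for some $a\in eJe$.*

(2) *If $H(W,V)\neq eS$, then $c(y)u\subseteq JL$ for some unit $u$.*

*Proof.* Let $s\in(DS)e$ correspond to $y$. In both cases there is a unit $v$ such that $sv$ vanishes on $H(W,V)$. In case (1), take $v=e$.

The elements $h(e+L)$, for $h:W\to V$, are exactly the $z\in eV$ with $Lz=0$. Hence (2.1) gives $sv\in(DV)L$, that is, $yv\in ML+yJ$. Multiplying on the right by $e$, we find $a\in eJe$ with
$$y(v+a)\in ML\subseteq FJL.$$
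Now take contents. ∎

## 3. Decomposing the middle term

Let $U=P/K$ with $0\ne K\subseteq Je$, and let
$$0\to\tau U\to E\xrightarrow{g}U\to0$$
be almost split. Suppose that we are given decompositions and maps
$$E=E_1\oplus E_2,\qquad JU=R_1\oplus R_2,\qquad \sigma_i:R_i\to E_i,$$
such that $g\sigma_i$ is the inclusion $R_i\to U$. Zero summands are allowed. Put
$$Z_i=E_i/\sigma_i(R_i),\qquad V_i=U/R_i.$$

**Proposition 3.1.** *There are projective right modules $F_i$ and elements $y_i\in F_ie$, with contents $K_i=c(y_i)$, having the following properties.*

(1) *$K=K_1+K_2$, and the natural map $\operatorname{top}K_1\oplus\operatorname{top}K_2\to\operatorname{top}K$ is bijective. Evaluation at $y_i$ is a projective cover $F_i^*\to K_i$.*

(2) *$\ell(\operatorname{top}K_i)=\ell(\operatorname{soc}Z_i)$.*

(3) *If $\{i,j\}=\{1,2\}$ and $a\in J$, there is $b\in J$ with $K_i(a-b)=0=K_jb$.*

(4) *If $K_i\neq0$, then $V_i$ has a witness $(y_i,M_i,F_i)$ with $M_i\subseteq F_iJ$.*

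*Proof.* Let $Q\to K$ be a projective cover. Put $F=\operatorname{Hom}_\Lambda(Q,\Lambda)$, and let $y\in Fe$ be the composite $Q\to K\subseteq\Lambda$. Then
$$D\tau U=\operatorname{Tr}U=F/y\Lambda,$$
and evaluation at $y$ is the projective cover $F^*=Q\to K$.

Factoring $\sigma_1(R_1)\oplus\sigma_2(R_2)$ out of $E$ gives an exact sequence
$$0\to\tau U\to Z_1\oplus Z_2\to S\to0.$$
It does not split, since a retraction onto $\tau U$ would give a retraction $E\to\tau U$. Its dual is a nonsplit sequence
$$0\to DS\to DZ_1\oplus DZ_2\to F/y\Lambda\to0.$$

Lift $F\to F/y\Lambda$ to $\rho:F\to DZ_1\oplus DZ_2$. This map is surjective, since otherwise its image would be a complement to the simple module $DS$. As $\rho(y)\in DS$, we have $yJ\subseteq\ker\rho$. The module $y\Lambda/yJ$ is simple, so comparison of lengths gives $\ker\rho=yJ$.

In particular, $\rho$ is a projective cover. By uniqueness of projective covers, we may write $F=F_1\oplus F_2$ and $\rho=\rho_1\oplus\rho_2$, where $\rho_i:F_i\to DZ_i$ is a projective cover. Write $y=y_1+y_2$ accordingly. Projecting $yJ=\ker\rho_1\oplus\ker\rho_2$ to the two summands gives
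$$\ker\rho_i=y_iJ,\qquad yJ=y_1J\oplus y_2J.\tag{3.1}$$

(1) The image of $F_i^*$ under $Q\to K$ is $K_i$. Hence $K=K_1+K_2$, and the maps
$$\operatorname{top}F_1^*\oplus\operatorname{top}F_2^*\to\operatorname{top}K_1\oplus\operatorname{top}K_2\to\operatorname{top}K$$
are surjective. Their composite is bijective, so both are bijective.

(2) Both numbers equal $|F_i|$.

(3) By (3.1), $y_ia=yb$ for some $b\in J$. Thus $y_i(a-b)=0=y_jb$. Take contents.

(4) Let $\bar g_i:Z_i\to V_i$ be induced by $g$. The component $DS\to DZ_i$ of the dual sequence is the restriction of $D\bar g_i:DV_i\to DZ_i$. It sends $\rho(y)$ to $\rho_i(y_i)$, which is nonzero because $y_i\notin y_iJ$. Thus $D\bar g_i$ is nonzero on the simple socle of $DV_i$, and is therefore injective. Put
$$M_i=\rho_i^{-1}(\operatorname{im}D\bar g_i).$$
Then $(y_i,M_i,F_i)$ is a witness for $V_i$.

Suppose that $M_i\not\subseteq F_iJ$. Then some projection of $F_i$ onto an indecomposable projective summand is surjective on $M_i$. Since $M_i$ is indecomposable by Lemma 2.1, this restriction is an isomorphism. Hence $F_i=M_i\oplus F'$ for some $F'$.

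For $j\ne i$, the functionals on $F$ vanishing on $M_i\oplus F_j$ kill $y$. They form a direct summand of $Q$, isomorphic to $F'^*$, inside the kernel of the projective cover $Q\to K$. Therefore $F'=0$, and $\bar g_i$ is an isomorphism. As $g$ also maps $\sigma_i(R_i)$ isomorphically onto $R_i$, its restriction $E_i\to U$ is an isomorphism. This splits the almost split sequence, a contradiction. ∎

## 4. Irreducible radical inclusions

For a nonsimple indecomposable projective module, the radical inclusion is always irreducible. For a simple module it never is. The next theorem covers all other local modules.

**Theorem 4.1.** *Let $U$ be a nonprojective local module of Loewy length $n\ge2$, with projective cover $\Lambda e$. Then $JU\to U$ is irreducible if and only if $U\cong\Lambda e/J^ne$ and $U$ has a witness $(y,M,F)$ with $c(y)=J^ne$.*

*In that case the witness can be chosen so that $M\subseteq FJ$ and $F^*\to J^ne$ is a projective cover.*

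*Proof.* Write $U=P/K$, so that $J^ne\subseteq K$.

Suppose that the inclusion is irreducible. An irreducible map to $U$ is a component of the minimal right almost split map [ARS, V.5.3]. So $E=E_1\oplus JU$, with $g$ restricting to the inclusion on $JU$. Apply Proposition 3.1 with $R_1=0$ and $R_2=E_2=JU$. Then $Z_2=0$, so $K_2=0$ and $K_1=K$. We obtain a witness for $V_1=U$ with content $K$ and both additional properties. Lemma 2.1(3) gives $K\subseteq J^ne$, hence $K=J^ne$.

Conversely, suppose that $K=J^ne$ and that a witness with content $K$ exists. The inclusion is neither a section nor a retraction. Consider a factorization of it,
$$JU\xrightarrow{\varphi}X\xrightarrow{\psi}U.$$
Put $\bar X=X/\varphi(JU)$, and let $h:\bar X\to S$ be induced by $\psi$. Then $X$ is the pullback of $h$ and $\pi:U\to S$. Consequently $\psi$ splits if $\pi$ factors through $h$, and $\varphi$ splits if $h$ factors through $\pi$. This is the usual test for irreducibility [ARS, V.5].

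Suppose first that some $z\in e\bar X$ satisfies $Kz=0$ and $h(z)\ne0$. Choose $u\in e\Lambda e$ with $uh(z)=\pi(e+K)$. Since $Ku\subseteq K$, the assignment $e+K\mapsto uz$ defines a map $U\to\bar X$ whose composite with $h$ is $\pi$.

Otherwise, let $s\in(DS)e$ correspond to $y$. By (2.1), the functional $s\circ h$ lies in $(D\bar X)K$. Since the coordinates of $y$ generate $K$, there is a homomorphism $F\to D\bar X$ sending $y$ to $s\circ h$. It kills $yJ$, so it induces a map $DU\cong M/yJ\to D\bar X$. The dual map $\chi:\bar X\to U$ satisfies $s\circ\pi\chi=s\circ h$. As $s$ generates $DS$, we get $\pi\chi=h$. ∎

**Proof of Theorem A.** If $U$ is projective, then $Jp=0$, both conditions hold, and the inclusion is irreducible. Assume that $U$ is not projective.

Suppose that the inclusion is irreducible. Take the witness of Theorem 4.1, with $F=\bigoplus_{j=1}^m f_j\Lambda$ and the $f_j$ primitive. By Lemma 2.1, $M=r\Lambda$ and $rp=yu$, with $r\in FJf$ and $u$ a unit. Hence
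$$J^ne=J^neu=\sum_j\Lambda r_jp\subseteq Jp\subseteq J^ne,\qquad r\Lambda/rpJ=M/yJ\cong DU.$$
This proves (i) and (ii). Right multiplication by $u$ is an automorphism of $J^ne$, so we have also shown that $r$ can be chosen with
$$r\Lambda/rpJ\cong DU\quad\text{and}\quad\bigoplus_j\Lambda f_j\to Jp,\ \ f_j\mapsto r_jp,\ \text{ a projective cover.}\tag{4.1}$$

Conversely, assume (i) and (ii). Since $J^nU=0$, condition (i) gives $Jp=J^ne\neq0$. Put $y=rp$ and $N=r\Lambda/yJ$, so that $c(y)=J^ne$. The class of $y$ is nonzero and is killed by $J$. It therefore generates the socle of the uniserial module $N$, and this socle is isomorphic to $DS$. The class of $y$ lies in $NJ^{n-1}$, so $NJ^{n-1}\neq0$.

If $NJ^n\ne0$, then $y\in rJ^n+yJ$, so all coordinates of $y$ lie in $J^{n+1}$. This gives $J^ne=J^{n+1}e$, which is impossible. Hence $N$ is a $\Lambda/J^n$-module of length $n$. It embeds in the injective hull of $DS$ over $\Lambda/J^n$, which is $DU$. By length, $N\cong DU$. Thus $(y,r\Lambda,\Lambda^m)$ is a witness, and Theorem 4.1 applies. ∎

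## 5. Boldt's conjecture and monomial algebras

Let $\Lambda=k\Gamma/I$, where $k$ is a field, $\Gamma$ has no oriented cycles, and $I$ is admissible. Paths are composed from right to left. Let $U$ be uniserial, with mast the path
$$p:\quad 1\xrightarrow{\epsilon_1}2\to\cdots\xrightarrow{\epsilon_{n-1}}n.$$
Write $p=q_ip_i$, where $p_i$ runs from $1$ to $i$ and $q_i$ runs from $i$ to $n$. Call a vertex *external* if it is not on $p$. A *chord* is an arrow with both ends on $p$, other than the $\epsilon_i$.

**Corollary 5.1 (Boldt's conjecture).** *The inclusion $JU\to U$ is irreducible if and only if $U$ is not simple and the following conditions hold.*

(a) *For every arrow $\beta$ from a vertex $i<n$ of $p$ to an external vertex, $\beta p_i\in Jp$. For every chord $\delta:i\to j$, we have $\delta p_i\in kp_j$.*

(b) *There is a set $R\subseteq J$ such that the classes of $xp$, for $x\in R$, form a basis of $Jp/J^2p$, and:*

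- *for every arrow $\gamma$ from an external vertex to a vertex $j\ge2$ of $p$, there is $w\in pJ$ with $xq_j\gamma=xw$ for all $x\in R$;*
- *for every chord $\delta:i\to j$ and every $x\in R$, we have $xq_j\delta\in kxq_i$.*

*Proof.* We may assume $n\ge2$. Since $\Gamma$ has no oriented cycles,
$$e_iJe_n=0=e_1Je_i\qquad(1\le i\le n).\tag{5.1}$$
The module $\Lambda e_1/Jp$ maps onto $U$, and the images of the $p_i$ form a basis of $U$. So condition (i) of Theorem A is equivalent to
$$\Lambda e_1=\sum_i kp_i+Jp.$$
Multiplying this equality on the left by vertex idempotents and using (5.1) gives (a). Conversely, (a) makes the right side a left ideal containing $e_1$. Thus (i) is equivalent to (a).

If $Jp=0$, both (ii) and (b) hold. Assume $Jp\neq0$.

Suppose that the inclusion is irreducible, and choose $r$ as in (4.1). The classes of the $r_jp$ form a basis of $Jp/J^2p$, and $r\Lambda/rpJ$ has dimension $n$. The classes of the $rq_i$ in this quotient are nonzero, because $rq_ip_i=rp\notin rpJ$. They belong to different vertices, so they form a basis. Thus
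$$r\Lambda=\sum_i krq_i+rpJ.\tag{5.2}$$
Multiply on the right by vertex idempotents and use (5.1). For $\gamma$ and $\delta$ as in (b), we obtain $rq_j\gamma\in rpJ$ and $rq_j\delta\in krq_i$. This proves (b), with $R$ the set of coordinates of $r$.

Conversely, assume (a) and (b), and put $r=(xe_n)_{x\in R}$. The coordinates of $rp$ generate $Jp$. For a chord $\delta:i\to j$, write $\delta p_i=\mu p_j$ and $xq_j\delta=\mu_xxq_i$. Multiplying the second equation by $p_i$ gives $\mu xp=\mu_xxp$, so $\mu_x=\mu$ for every $x$. Hence $rq_j\delta\in krq_i$.

Together with the condition on $\gamma$, this shows that the right side of (5.2) is a right submodule. It contains $r$, so (5.2) holds. Therefore $r\Lambda/rpJ$ has dimension at most $n$ and Loewy length at least $n$. It is uniserial, and Theorem A applies. ∎

The next result removes triangularity from [BM, Theorem 5.1].

**Corollary 5.2.** *Let $\Lambda$ be any finite-dimensional monomial algebra. Let $U$ be uniserial of length $n\ge2$, with mast a path $p$ starting at $e$. Then $JU\to U$ is irreducible if and only if:*

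(a) *every nonzero path of length less than $n$ starting at $e$ is an initial subpath of $p$; and*

(b) *for every arrow $\beta$ with $\beta p\ne0$, every path $q$ of length less than $n$ with $\beta q\neq0$ is a terminal subpath of $p$.*

*Proof.* Condition (a) says that $\dim\Lambda e/J^ne=n$, and it implies $J^ne=Jp$. So it is equivalent to (i). We may again assume $Jp\ne0$.

If (b) holds, let $r$ list the arrows $\beta$ with $\beta p\ne0$. Then (5.2) holds, with the $q_i$ the terminal subpaths of $p$, and (ii) follows as above.

Conversely, let $r$ satisfy (ii), and let $\beta p\neq0$. Since $\beta p\in\sum\Lambda r_jp$, some $r_j$ has a nonzero coefficient at $\beta$. Its component in $\beta\Lambda$, under the decomposition $J=\bigoplus_\gamma\gamma\Lambda$ indexed by arrows, generates $\beta\Lambda$. So $\beta\Lambda/\beta J^n$ is a quotient of $r\Lambda/rpJ$, and is uniserial. Each of its radical layers therefore contains just one path, which is (b). ∎

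## 6. Bounds on the number of middle terms

Let $U$ be local and nonprojective. By length, every map $JU\to U$ has image in $JU$. The inclusion $JU\to U$ lifts to $E$, since it is not a retraction. Hence every decomposition $E=\bigoplus_t B_t$ gives an equation
$$1=\sum_t h_t\quad\text{in }\operatorname{End}(JU),\tag{6.1}$$
in which $h_t$, viewed as a map to $U$, factors through $g|_{B_t}$.

**Proof of Theorem B.** We need only consider $U=P/K$ with $\alpha(U)>|JU|$.

Take the $B_t$ indecomposable, and put $\mathcal E=\operatorname{End}(JU)$. The right $\mathcal E$-module $\mathcal E/\operatorname{rad}\mathcal E$ has length $|JU|$. By (6.1) and Nakayama's lemma, $\mathcal E$ is the sum of at most $|JU|$ of the right ideals $h_t\mathcal E$. Let $E_2$ be the sum of the corresponding $B_t$, and let $E_1$ be the sum of the others. Then $JU\to U$ factors through $g|_{E_2}$.

Apply Proposition 3.1 with $R_1=0$ and $R_2=JU$. Here $Z_1=E_1$ and $V_1=U$. Put $A=K_1$. Then $\operatorname{top}A\to\operatorname{top}K$ is injective, so
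$$\ell\bigl(A/(A\cap JK)\bigr)=\ell(\operatorname{top}A)=\ell(\operatorname{soc}E_1)\ge\alpha(U)-|JU|>0.\tag{6.2}$$
Moreover, $A$ is the content of a witness for $U$ with $M\subseteq FJ$.

(1) By Lemma 2.1(3), there is a unit $u$ with
$$Au\subseteq Jp\subseteq J^ne\subseteq Ku.$$
The injection $\operatorname{top}(Au)\to\operatorname{top}(Ku)$ therefore factors through $Jp/J^2p$. Now use (6.2).

(2) Let $U_1,\dots,U_N$ be pairwise nonisomorphic modules contributing positively to the sum, ordered by nondecreasing length. Write $U_t=P/K^{(t)}$, and let $A_t\subseteq J^ne$ be the submodule just constructed.

For $t'<t$ there is no epimorphism $U_{t'}\to U_t$. By Lemma 2.2(1), $A_t(e+a)\subseteq JK^{(t')}$ for some $a\in eJe$. Also $A_ta\subseteq J^{n+1}e\subseteq JK^{(t')}$. Hence
$$A_t\subseteq JK^{(t')}\qquad(t'<t).$$
The modules
$$C_t=J^ne\cap\bigcap_{t'\le t}JK^{(t')}\qquad(0\le t\le N)$$
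form a descending chain between $J^ne$ and $J^{n+1}e$, and $A_t\subseteq C_{t-1}$. By (6.2),
$$\ell(C_{t-1}/C_t)\ge\alpha(U_t)-|JU_t|.$$
Summing proves the inequality for every finite collection, and hence for the whole sum. ∎

**Proof of Corollary B′.** A nonsimple uniserial module has $|JU|=1$. Suppose $Je=\sum_jN_j$ with the $N_j$ uniserial. For $n\ge2$ we have $J^{n-1}e=\sum_jJ^{n-2}N_j$, so a mast $p$ can be chosen in some $N_j$. Then $\ell(Jp/J^2p)\le1$, and Theorem B(1) gives $\alpha(U)\le2$.

The second assertion follows by summing Theorem B(2) over $n\ge2$ and over the isomorphism classes of indecomposable projectives. ∎

**Sharpness.** Let $n\ge2$ and $d\ge1$. Take the path algebra of $1\to\cdots\to n$, with further arrows from $n$ to $d$ distinct sinks, and put $U=\Lambda e_1/J^ne_1$. The inclusion $JU\to U$ is irreducible by Corollary 5.2. The indecomposable injective $I$ at each sink gives another irreducible map $I\to I/\operatorname{soc}I\cong U$. Thus $\alpha(U)=d+1$, and both parts of Theorem B are equalities.

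The sum in Corollary B′ equals $\ell(J^2)$ for every basic Nakayama algebra. Such an algebra has $\ell(J^2)$ nonsimple nonprojective indecomposable modules, each with $\alpha=2$.

## 7. Proof of Theorem C

Fix $e$ and put $\lambda=\ell(P)$. We use the following observation twice.

> $(\ast)$ Suppose that $A_t,C_t$, for $1\le t\le N$, are submodules of $Je$ with $A_t\not\subseteq C_t$, and with $A_t\subseteq C_{t'}$ whenever $t'<t$. Then $N<\lambda$.

Indeed, $Je\supsetneq C_1\supsetneq C_1\cap C_2\supsetneq\cdots$ is a chain with $N$ strict inclusions.

### Setup

Choose a representative $U=P/K$ of each isomorphism class of nonprojective local modules with top $S$ and $\alpha(U)\ge2$. For each, choose $E=E_1\oplus E_2$ with both summands nonzero.

Write $1=h_1+h_2$ as in (6.1). Fitting's lemma gives an $h_1$-stable decomposition $JU=R_1\oplus R_2$, with $h_1$ invertible on $R_1$ and nilpotent on $R_2$. Then $h_2=1-h_1$ is invertible on $R_2$. So each inclusion $R_i\to U$ factors through $g|_{E_i}$, and Proposition 3.1 applies.

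Write $V_i=P/L_i$. Then $L_1\cap L_2=K$ and $L_1+L_2=Je$, so $U$ is the pullback of $V_1\to S\leftarrow V_2$.

Let $d_0$ be the largest integer with $K\subseteq J^{d_0}e$. Partition the representatives according to $(\ell(U),d_0)$. There are at most $\lambda^2$ classes, and we work within one of them. Primes denote the data attached to a second member $U'\neq U$ of the class.

There is no epimorphism $U'\to U$, because these modules are nonisomorphic and have the same length. By the pullback property,
$$H(U',V_1)\cap H(U',V_2)=H(U',U)=0.\tag{7.1}$$

### Members for which one $K_i$ is zero

Number the summands so that $K_2=0$ and $K_1=K$. By Proposition 3.1(2), $Z_2=0$. Hence $Je/L_1\cong R_2\cong E_2\neq0$. Since $L_1+L_2=Je$, Nakayama's lemma gives
$$L_2\not\subseteq L_1+J^2e.\tag{7.2}$$

Let $U,U'$ be distinct members of this kind. If $H(U',V_1)\ne eS$, Lemma 2.2(2) gives $Ku\subseteq JK'$ for a unit $u$. This is impossible, because $\ell(K)=\ell(K')>\ell(JK')$. So $H(U',V_1)=eS$, and (7.1) gives $H(U',V_2)=0$.

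Next use the witness for $V_1'$, whose content is $K'$. If $H(V_2,V_1')\neq eS$, Lemma 2.2(2) gives $K'u\subseteq JL_2$ for a unit $u$. Right multiplication by $u$ then induces an epimorphism $U'\to V_2$, contrary to $H(U',V_2)=0$.

Thus $H(V_2,V_1')=eS$. In particular, some map $V_2\to V_1'$ sends $e+L_2$ to $e+a+L_1'$ with $a\in eJe$. Then $L_2(e+a)\subseteq L_1'$, and so
$$L_2\subseteq L_1'+J^2e.\tag{7.3}$$
By (7.2), (7.3) and $(\ast)$, the class has fewer than $\lambda$ members of this kind.

### Members for which both $K_i$ are nonzero

Let $\{i,j\}=\{1,2\}$. Proposition 3.1(1) gives $K_i\not\subseteq K_j$. So there is a largest integer $d_i$ with
$$K_i\subseteq K_j+J^{d_i}e,$$
and $1\le d_i<\lambda$. We claim that
$$K_iJ\subseteq J^{d_i+1},\qquad K_i\not\subseteq JK+J^{d_i+1}e.\tag{7.4}$$

For the first assertion, take $a\in J$ and choose $b$ as in Proposition 3.1(3). Then
$$K_ia=K_ib\subseteq K_jb+J^{d_i}eb\subseteq J^{d_i+1}.$$
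If the second assertion failed, the image of $K_i$ in $P/(K_j+J^{d_i+1}e)$ would equal its own radical. It would then be zero, contrary to the maximality of $d_i$. This proves (7.4).

Subdivide the members under consideration according to $(d_1,d_2)$. This gives at most $\lambda^2$ subclasses. Let $U,U'$ be distinct members of one subclass.

Suppose that both $H(U',V_1)$ and $H(U',V_2)$ differ from $eS$. Lemma 2.2(2) gives units $u_i$ with
$$K_iu_i\subseteq JK'\subseteq J^{d_0+1}e\qquad(i=1,2).$$
Then $K\subseteq J^{d_0+1}e$, a contradiction. So one of the two sets equals $eS$, and by (7.1) the other is zero.

By Lemma 2.2(1), there are therefore $i\in\{1,2\}$ and $a\in eJe$ with $K_i(e+a)\subseteq JK'$. The first part of (7.4) now gives
$$K_i\subseteq JK'+J^{d_i+1}e.\tag{7.5}$$

Order the subclass linearly, and colour each pair $U'<U$ by an index $i$ for which (7.5) holds. The Erdős–Szekeres bound in Ramsey's theorem says that every two-colouring of the pairs of a set with at least $\binom{2\lambda-2}{\lambda-1}$ elements has a monochromatic subset of size $\lambda$. On such a subset, of colour $i$, the modules
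$$A=K_i,\qquad C=JK+J^{d_i+1}e$$
would contradict $(\ast)$, by (7.4) and (7.5). Hence every subclass has fewer than $\binom{2\lambda-2}{\lambda-1}\le4^{\lambda-1}$ members.

### Conclusion

The total number of representatives is at most
$$\lambda^2\bigl(\lambda+\lambda^24^{\lambda-1}\bigr)\le\lambda^44^\lambda.$$
There are only finitely many indecomposable projective modules up to isomorphism, so Theorem C follows. ∎
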